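\documentclass[12pt]{article}
\usepackage{a4,amsthm,amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Entropy of permutons at interior pattern densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borga, F\'eray and Winkler asked whether every relatively interior point of a feasible region of pattern densities is attained by a permuton of finite entropy. We prove this for the family of all patterns of a given order and for every family of indecomposable patterns, among others. We also show that the entropy diverges at most logarithmically at the boundary. In contrast, the answer is negative when the total densities of two sets of patterns are prescribed.
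\end{abstract}

\section{Introduction}

Counting large permutations with prescribed pattern densities is one of the main applications of the theory of permutation limits~\cite{HKMRS}. The limit objects are called permutons. For a finite family $T$ of patterns, the density vectors of all permutons form the \emph{feasible region} $R_T\subseteq\RR^T$. Let $s_T(\alpha)$ be the supremum of the entropies of the permutons with density vector $\alpha$. Kenyon, Kr\'al', Radin and Winkler~\cite{KKRW} proved that the number of permutations of order $n$ with density vector within $\varepsilon$ of $\alpha$ is $n!\,e^{(s_T(\alpha)+o(1))n}$, as $n\to\infty$ and then $\varepsilon\to0$. This identifies the growth rate only when $s_T(\alpha)$ is finite.

On the boundary of $R_T$ the entropy can be $-\infty$. Borga, F\'eray and Winkler~\cite[open problem (10)]{BFW} asked whether it is always finite in the relative interior. Explicit entropy maximizers are known in some special models~\cite{KKRW}. In general, every permuton is a limit of permutons of finite entropy, but this gives only a dense set of points $\alpha$.

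The closest general results concern the dimension of $R_T$. Extending a theorem of Erd\H os, Lov\'asz and Spencer~\cite{ELS} on graphs, Glebov, Hoppen, Klimo\v sov\'a, Kohayakawa, Kr\'al' and Liu~\cite{GHKKKL} showed that $R_T$ contains a ball when $T$ consists of non-trivial indecomposable patterns. Garbe, Kr\'al', Malekshahian and Penaguiao~\cite{GKMP} showed the same for the non-trivial Lyndon permutations of order at most $k$, whose densities determine all densities of order at most $k$ polynomially. These arguments produce one open subset of $R_T$, while the question concerns every interior point.

Pattern densities may satisfy polynomial identities, so we take the interior of $R_T$ relative to its real Zariski closure $X_T$. A point $\alpha\in R_T$ is \emph{$\delta$-interior} if every point of $X_T$ at distance less than $\delta$ from $\alpha$ lies in $R_T$. In particular, a point that is interior relative to the affine hull of $R_T$ is $\delta$-interior for some $\delta>0$.

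A \emph{tail} of a permutation $\tau$ is a permutation $\sigma$ such that $\tau=\rho\oplus\sigma$ with $\rho$ and $\sigma$ non-empty. We call $T$ \emph{tail-closed} if the density of each tail of each member of $T$, as a function of the permuton, is a polynomial in the densities of the members of $T$. Our first result answers the question for all such families.

\begin{theorem}\label{thm:finite}
Let $k\ge2$ and let $T$ be a tail-closed family of patterns of order at most $k$. There is a constant $C$ such that, for $0<\delta\le1$, every $\delta$-interior point $\alpha$ of $R_T$ is attained by a permuton whose density function is bounded by $C\delta^{-k}$. In particular,
\[s_T(\alpha)\ge k\log\delta-\log C.\]
The point $\alpha$ is also attained by a permuton whose density function is a strictly positive polynomial.
\end{theorem}

The following families are tail-closed:
\begin{itemize}
\item all patterns of order $k$, whose densities determine those of smaller patterns linearly;
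\item the non-trivial Lyndon permutations of order at most $k$, by~\cite{GKMP};
\item every finite family closed under taking non-trivial subpatterns;
\item every finite family of indecomposable patterns, since these have no tails.
\end{itemize}
The theorem also applies to the images of these families under the symmetries of the square. The logarithmic order of the bound cannot be improved (Observation~\ref{obs:sharp}).

The framework of~\cite{KKRW} also allows a constraint to prescribe the total density $t(P,\mu)=\sum_{\tau\in P}t(\tau,\mu)$ of a finite set $P$ of patterns. Our second result shows that in this setting the answer is negative, already for two constraints.

\begin{theorem}\label{thm:sets}
There are finite sets $P_1$ and $P_2$ of permutations such that $(1,1)$ is an interior point of
\[\{(t(P_1,\mu),t(P_2,\mu)):\mu\text{ is a permuton}\}\subseteq\RR^2,\]
and every permuton attaining it is singular with respect to Lebesgue measure.
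\end{theorem}

These results do not settle the question for every family of individual patterns. For example, neither theorem applies to $\{123,321\}$.

Informally, we prove Theorem~\ref{thm:finite} by placing a small adjustable permuton in a corner of the square. Since $\alpha$ is interior, the rest of the square can be filled so as to compensate for it. We then smooth the rest, and cancel the resulting error exactly by adjusting the corner.

\section{Preliminaries}

This section fixes notation and describes the constructions used in both proofs.

\subsection{Permutations and permutons}

We write $S_n$ for the set of permutations of order $n$, $|\tau|$ for the order of $\tau$, and $\emptyset$ for the permutation of order zero. Non-trivial permutations are those of order at least two. The \emph{direct sum} $\rho\oplus\sigma$ consists of the entries of $\rho$ followed by the entries of $\sigma$ increased by $|\rho|$. A permutation is \emph{indecomposable} if it is not a direct sum of two non-empty permutations.

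A \emph{permuton} is a Borel probability measure on $[0,1]^2$ with uniform marginals. The \emph{density} $t(\tau,\mu)$ is the probability that $|\tau|$ independent $\mu$-random points, read from left to right, have heights ordered as $\tau$. We set $t(\emptyset,\mu)=1$. If $\mu$ has a \emph{density function} $g$ with respect to Lebesgue measure, its \emph{entropy} is $H(\mu)=-\int g\log g$. Otherwise $H(\mu)=-\infty$. Note that $g\le K$ implies $H(\mu)\ge-\log K$.

\begin{observation}\label{obs:sharp}
If $T=\{21\}$ and $0<\alpha<1$, then $s_T(\alpha)\le\log(2e\alpha)$.
\end{observation}

\begin{proof}
Let $t(21,\mu)=\alpha$. Uniformity of the marginals gives
\[x-y=\mu([0,x]\times[y,1])-\mu([x,1]\times[0,y]).\]
Hence $\int|x-y|\,d\mu\le\alpha$, which is the limit form of an inequality of Diaconis and Graham~\cite{DG}. By Jensen's inequality,
\[H(\mu)\le\int\frac{|x-y|}{\alpha}\,d\mu+\log\iint e^{-|x-y|/\alpha}\,dx\,dy\le1+\log(2\alpha).\qedhere\]
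\end{proof}

\subsection{Permuton constructions}

For $\lambda\in[0,1]$, the permuton $\mu\oplus_\lambda\nu$ consists of a scaled copy of $\mu$ of mass $\lambda$ in $[0,\lambda]^2$ and a scaled copy of $\nu$ of mass $1-\lambda$ in $[\lambda,1]^2$. Conditioning on the number of sampled points in the first square gives
\begin{equation}\label{eq:sum}
t(\tau,\mu\oplus_\lambda\nu)=\sum_{\tau=\rho\oplus\sigma}\binom{|\tau|}{|\rho|}\lambda^{|\rho|}(1-\lambda)^{|\sigma|}\,t(\rho,\mu)\,t(\sigma,\nu),
\end{equation}
where $\rho$ and $\sigma$ may be empty.

Divide the unit square into an $N\times N$ grid of equal cells $Q_{ij}$. A \emph{step permuton of order $N$} has density function $Na_{ij}$ on $Q_{ij}$, for a doubly stochastic matrix $(a_{ij})$. It is \emph{positive} if all $a_{ij}$ are positive. For a permuton $\mu$, let $\mu^{(N)}$ be the step permuton giving each cell the same mass as $\mu$. Its density function is at most $N$.

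We also use a variant of the Bernstein copula~\cite{SS}. The polynomials
\[b_i(x)=N\binom{N-1}{i-1}x^{i-1}(1-x)^{N-i},\qquad 1\le i\le N,\]
are probability densities on $[0,1]$, and their average is $1$. Therefore the strictly positive polynomial
\[\frac1N+\Bigl(1-\frac1N\Bigr)\sum_{i,j}\mu(Q_{ij})\,b_i(x)\,b_j(y)\]
is the density function of a permuton, which we denote by $B_N\mu$.

\begin{observation}\label{obs:approx}
Let $|\tau|\le k$. Then $|t(\tau,\mu^{(N)})-t(\tau,\mu)|\le k^2/N$ for every permuton $\mu$. Moreover, $t(\tau,B_N\mu)\to t(\tau,\mu)$ uniformly in $\mu$ as $N\to\infty$.
\end{observation}

\begin{proof}
Sample $|\tau|$ points from $\mu$ and resample each uniformly in its cell. The pattern can change only if two points share a row or a column of the grid. This has probability at most $2\binom k2/N$.

The distribution $b_i$ has mean $i/(N+1)\in[(i-1)/N,i/N]$ and variance at most $1/N$. By Chebyshev's inequality, we can couple a $\mu$-random point with a $B_N\mu$-random point so that their coordinates differ by at most $2N^{-1/3}$, except with probability $O(N^{-1/3})$. The probability that two of the $|\tau|$ original points are within $4N^{-1/3}$ in some coordinate is $O(k^2N^{-1/3})$. Outside these events the patterns agree, and the bounds do not depend on $\mu$.
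\end{proof}

\subsection{Real algebraic sets}

All Zariski closures are taken over $\RR$. We use the following standard facts, which can be found in~\cite{BCR}.
\begin{itemize}
\item Descending chains of algebraic subsets of $\RR^r$ stabilize. So do ascending chains of irreducible ones, since each proper inclusion raises the dimension.
\item A polynomial image of a semialgebraic set is semialgebraic, and a semialgebraic set has the same dimension as its Zariski closure.
\item A non-empty semialgebraic set of dimension $d$ has a point near which it is a smooth submanifold of dimension $d$.
\end{itemize}

\section{Interior points of tail-closed families}

In this section we prove Theorem~\ref{thm:finite}. We first study all patterns of order at most $k$ together. Fix $k\ge2$. All constants below depend only on $k$.

Let $\cA$ be the space of real functions on the permutations of orders $0,\ldots,k$, with the maximum norm and the associative product
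\[(x*y)(\tau)=\sum_{\tau=\rho\oplus\sigma}x(\rho)\,y(\sigma).\]
Its unit $\mathbf e$ is the indicator of $\emptyset$. Every $x$ with $x(\emptyset)=1$ is invertible, with
\begin{equation}\label{eq:inverse}
x^{-1}=\sum_{j=0}^k(\mathbf e-x)^{*j}.
\end{equation}
For $a>0$, define the linear bijection $D_a$ by $(D_ax)(\tau)=a^{|\tau|}x(\tau)$. The \emph{profile} of a permuton $\mu$ is the element $\chi(\mu)\in\cA$ given by $\chi(\mu)(\tau)=t(\tau,\mu)/|\tau|!$. For $0<\lambda<1$, identity~\eqref{eq:sum} becomes
\begin{equation}\label{eq:product}
\chi(\mu\oplus_\lambda\nu)=D_\lambda\chi(\mu)*D_{1-\lambda}\chi(\nu).
\end{equation}

Let $\Sigma$ be the set of all profiles and let $M$ be its Zariski closure. Every $x\in M$ satisfies $x(\emptyset)=1$. The first lemma says that a direct summand can always be removed within $M$.

\begin{lemma}\label{lem:divide}
For every $z\in M$ and $0<\lambda<1$, the maps
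\[y\mapsto D_\lambda z*D_{1-\lambda}y\qquad\text{and}\qquad x\mapsto D_\lambda x*D_{1-\lambda}z\]
are linear bijections of $\cA$ that map $M$ onto $M$. Moreover, $M$ is a smooth submanifold of $\cA$ of dimension $\dim M$.
\end{lemma}

\begin{proof}
Put $G(x,y)=D_\lambda x*D_{1-\lambda}y$. For $x\in\Sigma$, the linear map $G(x,\cdot)$ sends $\Sigma$ into $\Sigma$ by~\eqref{eq:product}, so it sends $M$ into $M$. Thus, for $y\in M$, the linear map $G(\cdot,y)$ sends $\Sigma$ into $M$, and hence $M$ into $M$. We obtain $G(M\times M)\subseteq M$.

Let $L$ be either of the two maps in the statement. It is bijective by~\eqref{eq:inverse}. The chain of algebraic sets $M\supseteq L(M)\supseteq L^2(M)\supseteq\cdots$ stabilizes. Applying a power of $L^{-1}$ gives $L(M)=M$.

For $x,y\in M$, the map $G(x,\cdot)^{-1}\circ G(\cdot,y)$ is a linear bijection that preserves $M$ and takes $x$ to $y$. Since $M$ is a submanifold of dimension $\dim M$ near some point, the same holds near every point.
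\end{proof}

We next construct the adjustable permuton. As in~\cite{ELS,GHKKKL,GKMP}, it comes from a polynomial family whose Jacobian has full rank.

\begin{lemma}\label{lem:open}
There exist an integer $m$, a non-empty relatively open set $W\subseteq M$, and step permutons $\Psi_w$ of order $m$ for $w\in W$, such that $\chi(\Psi_w)=w$ and the matrix of $\Psi_w$ depends continuously on $w$.
\end{lemma}

\begin{proof}
The positive doubly stochastic $m\times m$ matrices form an open subset $\Omega_m$ of an affine space. Taking the profile of the corresponding step permuton defines a polynomial map $\phi_m:\Omega_m\to M$. Hence the Zariski closure $Z_m$ of $\phi_m(\Omega_m)$ is irreducible.

If $m$ divides $m'$, then $Z_m\subseteq Z_{m'}$. So the chain $(Z_{j!})_{j\ge1}$ stabilizes at some $Z_m$, which contains the profile of every positive step permuton. These profiles are dense in $\Sigma$, by Observation~\ref{obs:approx} and mixing with the uniform measure. Therefore $Z_m=M$.

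It follows that the semialgebraic set $\phi_m(\Omega_m)$ has dimension $\dim M$, and so it has non-empty interior in the manifold $M$. By Sard's theorem, $\phi_m$ is a submersion at some point. A local smooth right inverse of $\phi_m$ gives the required family.
\end{proof}

Fix $m$, $W$ and $(\Psi_w)$ as in Lemma~\ref{lem:open}, and fix $w_0\in W$. The next lemma shows that a small copy of $\Psi_{w_0}$ absorbs the error made by discretizing the rest of a permuton. It is a quantitative instance of a principle familiar from geometric control theory: the interior of a subsemigroup of a topological group is an ideal of that subsemigroup.

\begin{lemma}\label{lem:absorb}
There is a constant $C_0$ with the following property. For every permuton $\mu$ and every $0<\lambda\le1/2$, there are $w\in W$ and $N\le C_0\lambda^{-k}$ such that
\[\chi(\Psi_w\oplus_\lambda\mu^{(N)})=\chi(\Psi_{w_0}\oplus_\lambda\mu).\]
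\end{lemma}

\begin{proof}
For a positive integer $N$, let $y=D_{1-\lambda}\chi(\mu)$ and $y_N=D_{1-\lambda}\chi(\mu^{(N)})$. By Lemma~\ref{lem:divide}, there is $w\in M$ with
\begin{equation}\label{eq:absorb}
D_\lambda w*y_N=D_\lambda w_0*y.
\end{equation}
Subtracting $D_\lambda w_0*y_N$ and multiplying by $y_N^{-1}$ on the right gives
\[D_\lambda(w-w_0)=D_\lambda w_0*(y-y_N)*y_N^{-1}.\]
All coordinates of $D_\lambda w_0$ and $y_N$ lie in $[0,1]$, so $y_N^{-1}$ is bounded by~\eqref{eq:inverse}. Also, $\|y-y_N\|\le k^2/N$ by Observation~\ref{obs:approx}. Hence
\[\|w-w_0\|\le C_1\lambda^{-k}/N\]
for a constant $C_1$. Choose $\eta>0$ such that $W$ contains every point of $M$ within distance $\eta$ of $w_0$, and take $N=\lceil C_1\lambda^{-k}/\eta\rceil$. Then $w\in W$, and the conclusion follows from~\eqref{eq:product} and~\eqref{eq:absorb}.
\end{proof}

The same freedom allows us to smooth the whole permuton.

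\begin{lemma}\label{lem:polynomial}
For every $w_1\in W$, every permuton $\nu$ and every $0<\lambda<1$, some permuton with a strictly positive polynomial density function has the same profile as $\Psi_{w_1}\oplus_\lambda\nu$.
\end{lemma}

\begin{proof}
Let $L(x)=D_\lambda x*D_{1-\lambda}\chi(\nu)$. By Lemma~\ref{lem:divide}, the formula
\[f_N(w)=L^{-1}\bigl(\chi(B_N(\Psi_w\oplus_\lambda\nu))\bigr)\]
defines a continuous map $f_N:W\to M$. By~\eqref{eq:product} and Observation~\ref{obs:approx}, these maps converge uniformly to the identity.

Work in a chart of $M$ in which $w_1$ is the origin, and let $K\subseteq W$ be a small closed ball around the origin. For large $N$, the set $f_N(K)$ lies in the chart and $w\mapsto w-f_N(w)$ maps $K$ into itself. Brouwer's theorem gives a fixed point $w$, that is, a point with $f_N(w)=w_1$. The permuton $B_N(\Psi_w\oplus_\lambda\nu)$ then has profile $L(w_1)$, as required.
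\end{proof}

It remains to show that every interior point is attained by a permuton having $\Psi_{w_0}$ as a direct summand. This is the only step that uses the assumption on $T$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Define the linear map $\pi:\cA\to\RR^T$ by $\pi(x)=(|\tau|!\,x(\tau))_{\tau\in T}$. Then $\pi(\Sigma)=R_T$, and hence $\pi(M)\subseteq X_T$. Let $\alpha$ be $\delta$-interior and choose $x\in\Sigma$ with $\pi(x)=\alpha$.

For $0<\lambda\le1/2$, Lemma~\ref{lem:divide} gives $y\in M$ such that
\begin{equation}\label{eq:remove}
D_\lambda w_0*D_{1-\lambda}y=x.
\end{equation}
Explicitly, $y=D_{1/(1-\lambda)}\bigl((D_\lambda w_0)^{-1}*x\bigr)$. Since $\|D_\lambda w_0-\mathbf e\|\le\lambda$ and $\|x\|\le1$, the distance between $\pi(y)$ and $\alpha$ is at most $C_2\lambda$ for a constant $C_2\ge1$. Set $\lambda=\delta/(2C_2)$. As $\pi(y)\in X_T$ and $\alpha$ is $\delta$-interior, there is a permuton $\mu$ with $\pi(\chi(\mu))=\pi(y)$.

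Let $\sigma$ be a tail of a member of $T$. Since $T$ is tail-closed, there is a polynomial $q_\sigma$ such that $z(\sigma)=q_\sigma(\pi(z))$ for all $z\in\Sigma$. This identity extends to all $z\in M$. Therefore $y$ and $\chi(\mu)$ agree on the members of $T$, on their tails, and on $\emptyset$. These are the only coordinates of $y$ that occur when~\eqref{eq:remove} is evaluated at a member of $T$. We conclude that
\[\pi\bigl(\chi(\Psi_{w_0}\oplus_\lambda\mu)\bigr)=\pi\bigl(D_\lambda w_0*D_{1-\lambda}\chi(\mu)\bigr)=\pi(x)=\alpha.\]

By Lemma~\ref{lem:absorb}, the point $\alpha$ is also attained by $\Psi_w\oplus_\lambda\mu^{(N)}$ for some $w\in W$ and $N\le C_0\lambda^{-k}$. The density function of this permuton is at most
\[\max\Bigl\{\frac m\lambda,\frac N{1-\lambda}\Bigr\}\le C\delta^{-k}\]
for a constant $C$. This also gives the entropy bound. The last assertion follows from Lemma~\ref{lem:polynomial}.
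\end{proof}

\section{An interior point attained only by singular permutons}

To prove Theorem~\ref{thm:sets}, we construct a complex combination $F$ of pattern densities. It vanishes exactly when the density of $2413$ is zero, and its argument is governed by the density of inversions.

Fix an integer $n\ge800$ so large that $\eta=2e^{-n/20000}$ satisfies $9(n+1)^4\eta\le1/4$. For a permutation $\sigma$, let $d(\sigma)$ be the proportion of its pairs of entries that are inversions. For $j=0,\ldots,10$, let $n_j=n$ if $j\equiv0,1\pmod4$, and let $n_j=n+1$ otherwise. Define
\[A_j=\{\sigma\in S_{n_j}:\ \sigma\text{ contains }2413\text{ and }|d(\sigma)-j/10|\le0.07\}\]
and
\[F(\mu)=\sum_{j=0}^{10}\ii^{\,j}\,t(A_j,\mu),\]
where $\ii$ is the imaginary unit. Finally, set
\begin{align*}
P_1&=A_0\cup A_4\cup A_8\cup\bigl(S_{n+1}\setminus(A_2\cup A_6\cup A_{10})\bigr),\\
P_2&=A_1\cup A_5\cup A_9\cup\bigl(S_{n+1}\setminus(A_3\cup A_7)\bigr).
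\end{align*}
Sets $A_j$ whose indices are distinct and congruent modulo $4$ are disjoint. Hence
\begin{equation}\label{eq:parts}
t(P_1,\mu)=1+\operatorname{Re}F(\mu)\qquad\text{and}\qquad t(P_2,\mu)=1+\operatorname{Im}F(\mu).
\end{equation}

\begin{lemma}\label{lem:argument}
We have $F(\mu)=0$ if and only if $t(2413,\mu)=0$. If $F(\mu)\ne0$, then $F(\mu)$ has a unique argument $\theta(\mu)$ satisfying
\[|\theta(\mu)-5\pi\,t(21,\mu)|\le2\pi/3.\]
\end{lemma}

\begin{proof}
Write $u=t(2413,\mu)$, $s=t(21,\mu)$ and $a_j=t(A_j,\mu)$. If $u=0$, then every $a_j$ is zero. Assume that $u>0$.

Let $\sigma$ be the permutation formed by $\ell\in\{n,n+1\}$ independent $\mu$-random points, and condition on the positions of four specified points. The conditional mean of $d(\sigma)$ differs from $s$ by at most $8/\ell\le0.01$. Moving one point changes $d(\sigma)$ by at most $2/\ell$. By the bounded differences inequality~\cite{McD}, the conditional probability that $|d(\sigma)-s|>0.02$ is at most
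\[2\exp\Bigl(-\frac{2\cdot0.01^2}{\ell\,(2/\ell)^2}\Bigr)\le\eta.\]

If $|s-j/10|\le0.05$, then considering the event that the first four sampled points form $2413$ gives $a_j\ge(1-\eta)u\ge u/2$. If $|s-j/10|\ge0.1$, then a union bound over all quadruples of points gives $a_j\le(n+1)^4\eta u$.

Choose $j\in\{0,\ldots,9\}$ with $j/10\le s\le(j+1)/10$. The first estimate applies to $j$ or to $j+1$, and the second applies to the nine remaining indices. Therefore
\[F(\mu)=\ii^{\,j}(a_j+\ii a_{j+1})+E,\qquad|a_j+\ii a_{j+1}|\ge u/2,\qquad|E|\le u/4.\]
In particular, $F(\mu)\ne0$. The main term has an argument in $[j\pi/2,(j+1)\pi/2]$, and this interval contains $5\pi s$. Adding $E$ changes the argument by at most $\arcsin(1/2)=\pi/6$. This proves the bound. Uniqueness holds because $2\pi/3<\pi$.
\end{proof}

\begin{lemma}\label{lem:disc}
The values of $F$ cover a neighbourhood of $0$ in the complex plane.
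\end{lemma}

\begin{proof}
Let $\Lambda$ be the uniform measure on the square, and let $I$ and $J$ be the permutons supported on the increasing and the decreasing diagonal, respectively. For $p\in[0,1]$ and $r\in[0,1/10]$, let
\[\mu_{p,r}=\Lambda\oplus_r(J\oplus_pI).\]
By~\eqref{eq:sum}, all pattern densities of $\mu_{p,r}$ are polynomials in $p$ and $r$, and
\[t(2413,\mu_{p,r})=\frac{r^4}{24},\qquad t(21,\mu_{p,r})=\frac{r^2}2+(1-r)^2p^2.\]
By Lemma~\ref{lem:argument}, $F(\mu_{p,r})$ vanishes exactly when $r=0$. For $r>0$, the function $\theta(\mu_{p,r})$ is continuous, since $\theta(\mu)-5\pi\,t(21,\mu)$ is the principal argument of $F(\mu)e^{-5\pi\ii\,t(21,\mu)}$ and stays away from $\pm\pi$. Moreover,
\[\theta(\mu_{0,r})\le\frac{5\pi}{200}+\frac{2\pi}3<\pi\qquad\text{and}\qquad\theta(\mu_{1,r})\ge5\pi\cdot0.81-\frac{2\pi}3>3\pi.\]

Let $\varrho_0=\min_p|F(\mu_{p,1/10})|$, which is positive. Take any $0<\varrho<\varrho_0$ and $\varphi\in[\pi,3\pi]$. By uniform continuity, there is $r_1\in(0,1/10)$ such that $|F(\mu_{p,r_1})|<\varrho$ for all $p$. On the rectangle $[0,1]\times[r_1,1/10]$, the function $\theta(\mu_{p,r})-\varphi$ has opposite signs on the sides $p=0$ and $p=1$. The function $|F(\mu_{p,r})|-\varrho$ has opposite signs on the other two sides. By the Poincar\'e--Miranda theorem, they have a common zero, and there $F(\mu_{p,r})=\varrho e^{\ii\varphi}$. The value $0$ is attained at $r=0$.
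\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
The point $(1,1)$ is interior by~\eqref{eq:parts} and Lemma~\ref{lem:disc}. If $\mu$ attains it, then $t(2413,\mu)=0$ by Lemma~\ref{lem:argument}.

Such a permuton is singular. Much more is known about pattern-avoiding permutons~\cite{GHKP}, but a short argument suffices here. Suppose that the absolutely continuous part of $\mu$ has a density function $g$ that is positive on a set of positive measure. By the Lebesgue density theorem, the set $\{g>0\}$ fills more than $15/16$ of some axis-parallel square. Every cell of the $4\times4$ subdivision of this square then has positive mass. Four of these cells are arranged as $2413$, so $t(2413,\mu)>0$, a contradiction.
\end{proof}

\end{document}
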